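# Periodic words are worst cases for LZ78 and BISECTION: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannai, Hirayama, Hucke, Inenaga, Jeż, Lohrey and Reh proved that LZ78 and BISECTION approximate the smallest grammar with ratios $\Theta((n/\log n)^{2/3})$ and $\Theta((n/\log n)^{1/2})$, even on binary words. We give a short, self-contained proof. Both lower bounds come from one family of periodic words, whose runs have lengths in arithmetic progression. The LZ78 factorization is never computed: a counting argument shows that all its phrases are short. A different progression gives the $\Omega(\log n/\log\log n)$ lower bound for RePair without de Bruijn sequences.

## 1. Introduction

A *straight-line program* (SLP) is an acyclic context-free grammar with exactly one rule for each nonterminal and no empty right-hand side. It derives a single word. Its *size* is the total length of its right-hand sides, and $g(w)$ is the least size of an SLP for $w$. If a compressor $\mathcal C$ outputs the SLP $\mathcal C(w)$ on input $w$, its approximation ratio is

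$$\alpha_{\mathcal C}(\sigma,n)=\max\{\,|\mathcal C(w)|/g(w) : w\in\{1,\dots,\sigma\}^n\,\}.$$

We reprove the main theorem of [1].

**Theorem 1** ([1]). *Uniformly for $2\le\sigma\le n$,*

$$\alpha_{\mathrm{LZ78}}(\sigma,n)=\Theta\big((n/\log n)^{2/3}\big),\qquad \alpha_{\mathrm{BISECTION}}(\sigma,n)=\Theta\big((n/\log n)^{1/2}\big).$$

### Previous work

Charikar et al. [3] proved both upper bounds, together with the lower bounds $\Omega(n^{2/3}/\log n)$ and $\Omega(n^{1/2}/\log n)$. Hucke, Lohrey and Reh [6] closed the gaps, and the journal version [1] gives the theorem in the form above. The proofs in [1] are the simplest earlier ones that I know.

For LZ78, the proof in [1] uses the word

$$a^{k(k+1)/2}\;b^{m(2m+1)}\;\big((a^kb^{2m+1}a)^m(a^kb^{m+1})^2\big)^k a^k\;\Big(\prod_{i=1}^m b^ia^k\Big)^{k^2}.$$

Its first three parts prepare the dictionary for the fourth. The proof determines every phrase. It uses an induction for the third part, and follows two interleaved three-parameter families of phrases through the fourth.

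For BISECTION, [1] uses a different word, over three letters, which contains binary counters. Its small grammar comes from the theorem that every word of length $N$ over a fixed alphabet has an SLP of size $O(N/\log N)$ [2]. The word is then recoded in binary.

### What is new

The bounds are known, and the contribution is the proof. For both compressors we use a prefix of

$$\big(a^{K}b\;a^{K+2}b\;a^{K+4}b\cdots a^{K+2(m-1)}b\big)^\infty .$$

* **LZ78.** The preparation of the dictionary and the computation of the factorization are both replaced by one general lemma on periodic words (Lemma 2). It uses only that the phrases are distinct and closed under taking prefixes. This is the main new ingredient.
* **BISECTION.** The counters, the theorem of [2] and the recoding are no longer needed.
* **All lengths.** The construction directly gives a binary word of every sufficiently large length.

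Two ideas are inherited. From [3] comes the use of a repeated pattern that drifts against the cuts made by the compressor. From [1, 6] comes the use of $\Theta(\log n)$ distinguishable markers in that pattern. Here the markers are the run lengths themselves.

Sections 3 and 4 prove the lower bounds. Section 5 includes the upper-bound arguments of [3], so that no external result is needed. Section 6 is a supplement that simplifies the RePair lower bound of [1]. We do not treat the separate result of [1] on alphabet reduction.

## 2. The two compressors

Logarithms are to base 2. The positions of a word $w$ of length $n$ are $0,\dots,n-1$. The factor $w[s,t)$ occupies positions $s,\dots,t-1$. We say that it *starts* at $s$ and *ends* at $t$.

**LZ78** [9] cuts $w$ into *phrases* from left to right. The next phrase is the shortest nonempty prefix of the remaining text that is not an earlier phrase. If the remaining text is nonempty and has no such prefix, it becomes the last phrase, and it repeats an earlier one.

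Apart from this possible repetition, the phrases are distinct words. Every nonempty prefix of a phrase also occurs as a phrase. The SLP has a rule of length at most 2 for each distinct phrase, and a start rule listing the phrases. So if there are $z$ phrases, its size is between $z$ and $3z$.

**BISECTION** [7] splits a word of length $\ell\ge2$ after its first $2^j$ letters, where $2^j<\ell\le2^{j+1}$, and recurses on both parts. The SLP has one rule of length 2 for each distinct word of length at least 2 in the recursion.

An *aligned block* is a factor $w[iL,(i+1)L)$ with $L$ a power of two. Every aligned block appears in the recursion, since it is either the whole word or an aligned block of one of the two parts. Any other word in the recursion lies on the rightmost branch, which has at most $1+\log n$ nodes.

## 3. Two lemmas on periodic words

Let $p$ and $L$ be positive integers. Call $w$ *$(p,L)$-rigid* if

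* **(A)** $w$ has period $p$, and
* **(B)** equal factors of $w$ of length $L$ start at positions congruent modulo $p$.

All residues below are modulo $p$.

**Lemma 2.** *If $w$ is $(p,L)$-rigid and has length $n\le pL^2$, then every LZ78 phrase of $w$ is shorter than $4L$. Hence $|\mathrm{LZ78}(w)|\ge n/(4L)$.*

The idea is that a long phrase forces many phrases to start at one residue, so many phrases also end there. Their prefixes then pass through a nearby residue more often than $w$ does.

*Proof.* Discard the last phrase if it is a repetition. This does not change the maximum phrase length. Since prefixes of phrases are phrases, (B) gives:

> $(*)$ If a phrase of length $\ell$ starts at residue $s$, and $L\le\ell'\le\ell$, then some phrase of length $\ell'$ starts at residue $s$.

Suppose that a longest phrase has length $M\ge4L$, and let it start at residue $r$. By $(*)$, at least $M-L+1$ phrases start at residue $r$. All but at most one of them have a predecessor, so at least $M-L$ phrases end at residue $r$. These are distinct words, so by (A) they have distinct lengths. Their lengths therefore miss at most $L$ of the numbers $1,\dots,M$. In particular, for at least $L+1$ values $\ell\in\{2L,\dots,4L\}$, a phrase of length $\ell$ ends at residue $r$, and thus starts at residue $r-\ell$.

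For each such $\ell$ and each $j\in\{0,\dots,L-1\}$, use $(*)$ to choose a phrase of length $\ell-j$ that starts at residue $r-\ell$. Mark the position in this phrase that is preceded by exactly $\ell-L$ of its letters. This position of $w$ has residue $r-L$.

A marked position determines the phrase containing it, its offset $\ell-L$ in that phrase, and the length $\ell-j$ of that phrase. So different pairs $(\ell,j)$ mark different positions, and at least $(L+1)L$ positions have residue $r-L$. But since $n\le pL^2$, there are at most $L^2$ such positions. This is a contradiction. ∎

**Lemma 3.** *Let $p$ be odd and let $L\ge2$ be a power of two. If $w$ is $(p,L)$-rigid and has length $n\le pL$, then $|\mathrm{BISECTION}(w)|\ge\lfloor n/L\rfloor$.*

*Proof.* The aligned blocks of length $L$ start at the positions $iL$ with $0\le i<\lfloor n/L\rfloor\le p$. These positions have distinct residues, because $\gcd(L,p)=1$. By (B) the blocks are distinct words, so each has its own rule. ∎

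## 4. The lower bounds

For positive integers $K,R,m$, put

$$u(K,R,m)=\prod_{i=0}^{m-1}\big(a^{K+iR}\,b\big).$$

**Lemma 4.** *Let $u=u(K,R,m)$. Let $w$ be a prefix of $u^\infty=uuu\cdots$ followed by zero or more letters $a$. If $w$ has length $n\ge\max(K,R)$, then $g(w)=O(m+\log n)$.*

*Proof.* Write $w=u^t\,u'\,a^r$, where $u'=\prod_{i<j}(a^{K+iR}b)$ for some $j<m$. By repeated squaring, the $k$-th power of a word already derived costs $O(1+\log k)$ additional symbols.

At cost $O(1+\log n)$, create nonterminals $A_0$ for $a^K$ and $D$ for $a^R$. The rules $A_i\to A_{i-1}D$ for $1\le i<m$ derive all the runs $a^{K+iR}$. So $u$ and $u'$ cost $O(m)$ more. Finally, $u^t$ and $a^r$ cost $O(1+\log n)$ more. Empty parts are omitted. ∎

**Proof of the lower bounds in Theorem 1.** It suffices to use two letters. Put $c=2$ if $\mathcal C$ is LZ78, and $c=1$ if $\mathcal C$ is BISECTION. Given $n$, let

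* $m$ be the least odd integer with $m\ge\log n$;
* $K$ be the least power of two with $mK^{c+1}\ge n$;
* $w$ be the prefix of length $n$ of $u(K,2,m)^\infty$.

For large $n$ we have $2m\le K<2(n/m)^{1/(c+1)}$. By Lemma 4, $g(w)=O(m)$.

The word $w$ has period $p=|u(K,2,m)|=m(K+m)$, which is odd. We claim that $w$ is $(p,L)$-rigid for $L=4K$. Every run of $a$'s is shorter than $2K$, so every factor of length $4K$ contains at least two $b$'s. Its first two $b$'s enclose a complete run $a^{K+2i}$. The length of this run identifies $i$, and hence the position of the run modulo $p$. This fixes the starting position of the factor modulo $p$, proving (B).

Since $n\le mK^{c+1}\le pL^c$, Lemma 2 or Lemma 3 gives $|\mathcal C(w)|=\Omega(n/K)$. Therefore

$$\frac{|\mathcal C(w)|}{g(w)}=\Omega\Big(\frac{n}{mK}\Big)=\Omega\Big(\Big(\frac{n}{\log n}\Big)^{c/(c+1)}\Big).\qquad∎$$

## 5. The upper bounds

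This section follows Charikar et al. [3]. The alphabet is arbitrary.

**Lemma 5** ([3]). *Let $w$ have length $n$ and put $g=g(w)$. Then $\log n\le g\le n$, and for every $\ell\ge1$ the word $w$ has at most $g\ell$ distinct factors of length $\ell$.*

*Proof.* The single rule $S\to w$ shows that $g\le n$. Now take a smallest SLP and introduce its rules bottom-up. A rule of length $k$ multiplies the greatest length derived by any symbol by at most $k\le2^k$. Hence $n\le2^g$.

Every letter of $w$ appears on a right-hand side, which settles $\ell=1$. For $\ell\ge2$, take an occurrence of a factor of length $\ell$, and the lowest node of the derivation tree that covers it. The occurrence begins with the last $i$ letters derived from some child of this node, where $1\le i<\ell$, and continues into the following children. The factor is determined by $i$ and by the place of that child in the right-hand sides. There are $g$ such places. ∎

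**LZ78.** Put $x=(n/g)^{1/3}$. By Lemma 5, at most $gx^2$ distinct phrases have length at most $x$. At most $n/x=gx^2$ phrases are longer. Hence

$$|\mathrm{LZ78}(w)|\le3(2gx^2+1)=O\big(g\,(n/g)^{2/3}\big).$$

**BISECTION.** Put $x=(n/g)^{1/2}$. There are at most $\min(g2^j,\,n/2^j)$ distinct aligned blocks of length $2^j$. Summing the first bound over $2^j\le x$ and the second over $2^j>x$ gives at most $2gx+2n/x=4gx$ distinct aligned blocks. Adding the rightmost branch,

$$|\mathrm{BISECTION}(w)|\le2(4gx+1+\log n)=O\big(g\,(n/g)^{1/2}\big).$$

In both cases, divide by $g$ and use $g\ge\log n$. This completes the proof of Theorem 1. ∎

## 6. Supplement: RePair

The *count* of a word in an SLP is its largest number of non-overlapping occurrences in the right-hand sides. RePair [8] starts from $S\to w$. In each round it chooses a word $\gamma$ of count at least 2, replaces its occurrences by a new nonterminal $X$, and adds the rule $X\to\gamma$. As in [1], occurrences are replaced from left to right. The algorithm stops when no choice is possible.

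In [8], $\gamma$ is a two-letter word of greatest count. In [1, 3], $\gamma$ has greatest count among those words of length at least 2 whose count exceeds that of every longer word. If one two-letter word has count at least 2 and strictly greater than that of every other word of length at least 2, then both versions choose it.

**Theorem 6** ([1, 5]). *For both versions, $\alpha_{\mathrm{RePair}}(2,n)=\Omega(\log n/\log\log n)$.*

We keep the strategy of [1, 5]: RePair writes out the binary expansions of the run lengths, and Lemma 5 shows that the result needs a large grammar. In those papers the run lengths are prefixes of a recoded de Bruijn sequence. Hucke's recent lower bound for the Greedy compressor [4] also uses de Bruijn sequences. For RePair, an arithmetic progression is enough.

*Proof.* For large $n$, put

$$d=\lfloor\log\log n\rfloor,\qquad m=2^d,\qquad s=\Big\lfloor\frac{\log n}{2d}\Big\rfloor,\qquad h=sd,$$

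$$K=2^{h+1},\qquad R=1+2^d+2^{2d}+\dots+2^{(s-1)d}.$$

For $0\le i<m$ we have $iR<2^h$, and the $h$-bit expansion of $iR$ consists of $s$ copies of the $d$-bit expansion of $i$.

The word $u=u(K,R,m)$ has length $O(\sqrt n\log n)$. Let $w=u\,a^{n-|u|}$. It has $m+1$ runs of $a$'s, each of length at least $K$. By Lemma 4, $g(w)=O(\log n)$.

*The first $h$ rounds.* Write $X_0=a$. We claim that the following holds after $j\le h$ rounds.

* The added rules are $X_{e+1}\to X_eX_e$ for $0\le e<j$.
* Each run $a^N$ has become $X_j^{\lfloor N/2^j\rfloor}$ followed by a *tail*. The tail lists, by decreasing index, those $X_e$ with $e<j$ for which bit $e$ of $N$ is 1.

This is true for $j=0$. Suppose it is true for some $j<h$. Each exponent $q=\lfloor N/2^j\rfloor$ is at least 4, so $X_jX_j$ has count at least $2(m+1)$. Longer powers of $X_j$ have smaller count, since $\lfloor q/3\rfloor<\lfloor q/2\rfloor$ for $q\ge4$.

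Every other word of length at least 2 contains a two-letter factor different from $X_jX_j$. Such a factor has count at most $m+1$: it occurs at most once per $b$, or at most once per run, or only in one added rule. So RePair chooses $X_jX_j$, and replacing it from left to right gives the claim for $j+1$.

*Counting factors.* Let $v$ be the right-hand side of the start rule after $h$ rounds, and let $t_i$ be the tail of the run $a^{K+iR}$. Then $t_i$ lists the 1-bits of $iR$. Each of the $h$ bits is 1 for exactly half of the values of $i$, so the tails $t_0,\dots,t_{m-1}$ have total length $mh/2$. They therefore contain at least $mh/2-md$ occurrences of factors of length $d$.

These factors are all different. A factor of $t_i$ of length $d$ reveals at least $d$ consecutive bits of $iR$, together with their indices, and so determines $i$. Its first letter then determines its place in $t_i$. By Lemma 5,

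$$g(v)\ge\frac{mh/2-md}{d}=m\Big(\frac s2-1\Big)=\Omega\Big(\frac{\log^2n}{\log\log n}\Big).$$

Regard $X_1,\dots,X_h$ as terminals and ignore their rules. After round $h$ the start symbol derives $v$, and every later round preserves this. Hence $|\mathrm{RePair}(w)|\ge g(v)$. Dividing by $g(w)=O(\log n)$ proves the theorem. ∎

## References

[1] H. Bannai, M. Hirayama, D. Hucke, S. Inenaga, A. Jeż, M. Lohrey, C. P. Reh. The smallest grammar problem revisited. *IEEE Trans. Inf. Theory* 67(1):317–328, 2021. arXiv:1908.06428.

[2] J. Berstel, S. Brlek. On the length of word chains. *Inf. Process. Lett.* 26(1):23–28, 1987.

[3] M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai, A. Shelat. The smallest grammar problem. *IEEE Trans. Inf. Theory* 51(7):2554–2576, 2005.

[4] D. Hucke. A non-constant lower bound for grammar-based compression with Greedy. arXiv:2609.12106, 2026.

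[5] D. Hucke, A. Jeż, M. Lohrey. Approximation ratio of RePair. arXiv:1703.06061, 2017.

[6] D. Hucke, M. Lohrey, C. P. Reh. The smallest grammar problem revisited. *Proc. SPIRE 2016*, LNCS 9954, 35–49.

[7] J. C. Kieffer, E.-H. Yang, G. J. Nelson, P. C. Cosman. Universal lossless compression via multilevel pattern matching. *IEEE Trans. Inf. Theory* 46(4):1227–1245, 2000.

[8] N. J. Larsson, A. Moffat. Offline dictionary-based compression. *Proc. DCC 1999*, 296–305.

[9] J. Ziv, A. Lempel. Compression of individual sequences via variable-rate coding. *IEEE Trans. Inf. Theory* 24(5):530–536, 1978.
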